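# Sharp uniform bounds for norms of sums of independent random functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the uniform random bounds of Goldenshluger and Lepski on the $\mathbb L_s$-norms of empirical processes, $s>2$. The Rosenthal constant $15s/\ln s$ is replaced by the $\mathbb L_s$-norm of a standard normal variable, and the bound becomes two-sided. For the kernel density estimator process in $\mathbb R^d$ we show that the entropy condition on the kernels can be replaced by boundedness in the Besov space $B^{d(1/2-1/s)}_{2,s}$. For balls of the spaces $B^\alpha_{p,r}$, $p\ge2$, this condition is also necessary: without it the bound fails with any constant. In particular, the bound holds over all kernels with a given support and a given large Lipschitz constant if and only if $s(d-2)\le 2d$.

## 1. Introduction

### 1.1. General setting

Let $X,X_1,\dots,X_n$ be independent and identically distributed in a measurable space $\mathcal X$. Let $1\le s<\infty$, and let $(\mathcal T,\tau)$ be a $\sigma$-finite space such that $\mathbb L_s(\tau)$ is separable. A *weight* is a measurable function $w$ on $\mathcal T\times\mathcal X$ with $M(w):=\sup_x\|w(\cdot,x)\|_s<\infty$. We study the norms of
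$$\xi_w(t)=\sum_{i=1}^n\big[w(t,X_i)-\mathbb Ew(t,X)\big]$$
simultaneously for all $w$ in a class $\mathcal W$.

This problem was treated by Goldenshluger and Lepski (2011a), cited below as GL. For $s>2$ their central results, Theorems 3, 5 and 7, give an upper bound that can be computed from the sample. Its leading term is
$$c_1(s)\,S(w),\qquad S(w):=\Big\|\Big(\sum_{i=1}^n w^2(\cdot,X_i)\Big)^{1/2}\Big\|_s,\qquad c_1(s)=\frac{15s}{\ln s},$$
and it is proved for classes whose entropy is integrable at zero. We ask what the right constant is, and how massive the class may be.

Let $\gamma_s=(\mathbb E|Z|^s)^{1/s}$, where $Z$ is standard normal, and put
$$\hat U(w)=\gamma_sS(w),\qquad U(w)=\gamma_s\big\|\big(n\mathbb Ew^2(\cdot,X)\big)^{1/2}\big\|_s,$$
$$\Upsilon(w)=\big|\|\xi_w\|_s-U(w)\big|+\big|\hat U(w)-U(w)\big|.$$
Our results are uniform bounds on $\Upsilon(w)$. They say that the norm, the random bound $\hat U$ and the nonrandom bound $U$ are all close to each other. For comparison, $\gamma_4\approx1.32$ and $c_1(4)\approx43.3$.

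### 1.2. Kernel density estimator process

Let $\mathcal T=\mathcal X=\mathbb R^d$ with the Lebesgue measure, and let $X$ have a density $f$. For a kernel $K$ and $h\in(0,1]^d$ put
$$V_h=\prod_{i=1}^dh_i,\qquad K_h=V_h^{-1}K(\cdot/h),\qquad w_{K,h}(t,x)=n^{-1}K_h(t-x).$$
Operations on vectors are coordinatewise. The process $\xi_{K,h}$ with this weight is the stochastic error of the kernel estimator.

Theorem 7 of GL concerns compactly supported Lipschitz kernels whose $\delta$-entropy in $\mathbb L_\infty$ is $O(\delta^{-\beta})$ with $\beta<1$. It also requires $nV_h$ to exceed a large constant. A Hölder ball of smoothness $\alpha$ has entropy of order $\delta^{-d/\alpha}$, so it is covered only if $\alpha>d$. Even Dudley's integral converges only if $\alpha>d/2$. We show that the true threshold is
$$\alpha_s:=d\,(1/2-1/s).$$

The bounds of GL were applied to bandwidth selection in Goldenshluger and Lepski (2011b). Lepski (2013, 2016) developed the chaining approach further. He obtained upper functions for $\mathbb L_s$-norms of Gaussian kernel fields, also with variable bandwidths, without identifying exact constants.

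For a fixed kernel and a single sequence of bandwidths, the constant $\gamma_s$ is known from the limit theorems of Csörgő and Horváth (1988) and Beirlant and Mason (1995); see also Mason (2009). Giné, Mason and Zaitsev (2003) proved limit theorems for the $\mathbb L_1$-norm indexed by a class of kernels. Lacour and Massart (2016) obtained two-sided bounds with the exact constant for $s=2$, $d=1$, a fixed kernel and a finite set of bandwidths. For $s>2$ we know of no earlier uniform bound with the exact constant, and of no necessary condition on the class of kernels.

### 1.3. Summary of results and organization of the paper

Section 2 deals with general weights. Theorem 1 gives a two-sided random bound with the constant $\gamma_s$ under the hypotheses that GL use for their nonrandom bound.

Section 3 contains the main results. Theorem 2 improves Theorem 7 of GL, for both the kernel and the convolution kernel processes. It covers all bandwidths with $nV_h\ge1$. The kernels may form either a bounded subset of $B^{\alpha_s}_{2,s}$ or a Hölder class with entropy exponent $\beta<2$. Theorem 3 shows that the smoothness condition is exact, including the third index of the Besov space. Theorem 4 shows that any positive smoothness suffices when $s\le2$.

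The threshold has a simple origin. A kernel can be fitted to the observations in one cell of size $h$. This creates a narrow peak, whose normalized $\mathbb L_s$-norm is unbounded when $\alpha<\alpha_s$. However, one kernel cannot be fitted to many cells at once, because translates of independent noises are almost orthogonal. The second fact gives the exact constant even at the critical smoothness.

The bound $\hat U$ is explicit, but, unlike GL, we do not compute the constants in the remainder terms. We do not consider regression-type processes. Sections 4–8 contain the proofs, and auxiliary lemmas are proved in the Appendix.

## 2. Uniform bounds in general setting

All classes of weights are assumed separable in the seminorm $M$, which makes the suprema below measurable. Here and in Section 4, $C$ denotes constants depending only on $s$.

Let $1/s+1/s'=1$, and let $\varepsilon_i$ be independent random signs, independent of the sample. Define
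$$R(\mathcal D)=\mathbb E\sup_{w\in\mathcal D}\Big\|\sum_{i=1}^n\varepsilon_iw(\cdot,X_i)\Big\|_s,\qquad R(w)=R(\{w\}),$$
$$\sigma^2(w)=n\sup_{\|l\|_{s'}\le1}\mathbb E\Big(\int l(t)w(t,X)\tau(dt)\Big)^2,\qquad A^2(w)=\sigma^2(w)+M(w)R(w).$$
For $s>2$ the Rosenthal inequality gives
$$R(w)\le c_1(s)\big[\gamma_s^{-1}U(w)+n^{1/s}M(w)\big].\tag{2.1}$$

The next statement reduces the problem to a bound on one expectation. That bound is needed only up to a constant factor.

**Proposition 1.** *Let $\pi:\mathcal W\to\mathcal W$ take at most $N$ values, and let $\mathcal D=\{w-\pi w:w\in\mathcal W\}$. For $y\ge1$ and $z\ge y+\ln N$ put*
$$\Delta=R(\mathcal D)+\sqrt z\,\sup_{\mathcal W}A+z\sup_{\mathcal W}M.$$
*With probability at least $1-8e^{-y}$, the following hold for all $w\in\mathcal W$:*

(i) $\big|\|\xi_w\|_s-\mathbb E\|\xi_w\|_s\big|\le C\Delta$;

(ii) *if $s>2$, then* $\Upsilon(w)\le C[\Delta+n^{1/s}M(w)]$.

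**Assumption (A).** There are a metric $\mathrm d$ on $\mathcal W$ and numbers $a,\Lambda_A,\Lambda_B$ such that
$$R(v)\le a\delta,\qquad A(v)\le a\Lambda_A\delta,\qquad M(v)\le a\Lambda_B\delta$$
for $(v,\delta)=(w,1)$ and for $(v,\delta)=(w-w',\mathrm d(w,w'))$, whenever $w,w'\in\mathcal W$. The entropy $\mathcal E(\cdot)$ of $(\mathcal W,\mathrm d)$ is integrable on $(0,1)$.

**Theorem 1.** *Let $s>2$ and let Assumption (A) hold. For $\epsilon\in(0,1]$ and $y\ge1$ put*
$$z=y+\epsilon^{-1}\int_0^\epsilon\mathcal E(u)\,du,\qquad \varrho=\epsilon+\Lambda_A\sqrt z+\Lambda_Bz.$$
*With probability at least $1-8e^{-y}$,*
$$\Upsilon(w)\le C\big[a\varrho+n^{1/s}M(w)\big]\qquad\forall w\in\mathcal W.$$

**Remark 1.** The nonrandom bound of GL is $U_\xi=c_1(s)[\gamma_s^{-1}U+2n^{1/s}M_s]$, where $M_s\ge M$. In their notation, $R\le U_\xi$, $A\le CA_\xi$ and $M\le B_\xi$. Hence the hypotheses of their Theorem 2, with $L^{(\epsilon)}_{\exp}<\infty$, imply Assumption (A) on each slice $\{a/2<U_\xi\le a\}$.

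On such a slice $a\le C[\hat U+\Upsilon+n^{1/s}M_s]$. For small $\varrho$, Theorem 1 therefore gives
$$\big|\|\xi_w\|_s-\hat U(w)\big|\le C\big[\varrho\,\hat U(w)+n^{1/s}M_s(w)\big].$$
The additional conditions on the squared weights in Theorem 3 of GL are not needed for this.

## 3. Uniform bounds for kernel processes

Let $\mathcal F$ be the set of densities bounded by $\mathrm f_\infty\ge1$, and let
$$\mathcal H_n=\{h\in(0,1]^d:nV_h\ge1\}.$$
We write $\Upsilon_{K,h}=\Upsilon(w_{K,h})$, and similarly
$$\hat U_{K,h}=\frac{\gamma_s}{n}\Big\|\Big(\sum_{i=1}^nK_h^2(\cdot-X_i)\Big)^{1/2}\Big\|_s,\qquad U_{K,h}=\frac{\gamma_s}{\sqrt n}\big\|(K_h^2*f)^{1/2}\big\|_s.$$
In statements about kernels, the positive constants $C$ and $c$ depend only on $s,d,\mathrm f_\infty$ and the parameters of the class of kernels.

### 3.1. Case $s>2$. Uniform random bounds

Let $\hat K(\omega)=\int e^{-2\pi i\omega\cdot x}K(x)\,dx$. Put $\Omega_0=\{|\omega|<1\}$ and $\Omega_j=\{2^{j-1}\le|\omega|<2^j\}$ for $j\ge1$. A norm of $B^{\alpha_s}_{2,s}$ is
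$$\|K\|_{(s)}=\Big(\sum_{j\ge0}\big[2^{j\alpha_s}\|\hat K\mathbf 1_{\Omega_j}\|_2\big]^s\Big)^{1/s}.$$

**Assumption (K).** For some $L\ge1$, all $K\in\mathcal K$ are supported in $[-L,L]^d$, and one of the following conditions holds.

- **(Ka)** $\|K\|_{(s)}\le L$ for all $K\in\mathcal K$.
- **(Kb)** For some $\alpha\in(0,1]$, all $K\in\mathcal K$ satisfy $|K(x)-K(x')|\le L|x-x'|^\alpha$. For some $\beta\in(0,2)$, the $\delta$-entropy of $\mathcal K$ in $\mathbb L_\infty$ is at most $L\delta^{-\beta}$, $0<\delta\le1$.

Every class admitted in Theorem 7 of GL satisfies (Kb) with $\alpha=1$ and $\beta<1$. A class satisfying (Ka) may contain unbounded kernels, and it need not be totally bounded in $\mathbb L_s$.

**Theorem 2.** *Let $s>2$ and let Assumption (K) hold. There exist $C,c>0$ such that, with*
$$\delta_h(y)=V_h^{c}+(nV_h)^{-c}+\sqrt y\,\big(V_h^{1/s}+n^{-1/(2s)}\big)+yn^{-1/s},$$
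*for all $f\in\mathcal F$, $n\ge1$, $y\ge1$ and $q\ge1$,*
$$\mathbb P\Big\{\sup_{K\in\mathcal K,\,h\in\mathcal H_n}\big[\Upsilon_{K,h}-C(nV_h)^{-1/2}\delta_h(y)\big]>0\Big\}\le e^{-y},\tag{3.1}$$
$$\mathbb E\sup_{K\in\mathcal K,\,h\in\mathcal H_n}\big[\Upsilon_{K,h}-C(nV_h)^{-1/2}\delta_h(y)\big]_+^q\le(2C)^q\,\Gamma(q+1)\,e^{-y}.\tag{3.2}$$
*The same inequalities hold for the weights $n^{-1}[K_h*Q_{\mathfrak h}](t-x)$, with $h\vee\mathfrak h$ in place of $h$ in the remainder. In that case the supremum is over $K,Q\in\mathcal K$ and $h,\mathfrak h\in(0,1]^d$ with $h\vee\mathfrak h\in\mathcal H_n$.*

**Remark 2.** The random bound $\breve U$ in Theorem 7 of GL is at least $c_1(s)\gamma_s^{-1}\hat U_{K,h}$. It is also at least $\mathrm k_1(nV_h)^{-1/2}$, where $\mathrm k_1$ is their lower bound on $|\int K|$. Thus (3.1) gives
$$\|\xi_{K,h}\|_s\le\big[\gamma_s/c_1(s)+C\mathrm k_1^{-1}\delta_h(y)\big]\breve U.$$
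The terms of $\delta_h(y)$ that involve $y$ have the same form as in GL. Here $y$ has no upper limit, and the right-hand side of (3.2) has no factor growing with $n$ or with the set of bandwidths.

**Corollary 1.** *Let the assumptions of Theorem 2 hold, and let $H_n\subset\mathcal H_n$ satisfy $\inf_{H_n}nV_h\to\infty$.*

(i) *If $\sup_{H_n}V_h=o((\ln n)^{-s/2})$, then for all $\epsilon,\ell>0$ and $q\ge1$,*
$$n^\ell\sup_{f\in\mathcal F}\mathbb E\sup_{K\in\mathcal K,\,h\in H_n}\big[\Upsilon_{K,h}-\epsilon(nV_h)^{-1/2}\big]_+^q\to0.$$

(ii) *If $\sup_{H_n}|h|\to0$, then for every $f\in\mathcal F$,*
$$\mathbb E\sup_{K\in\mathcal K,\,h\in H_n}\Big|\sqrt{nV_h}\,\|\xi_{K,h}\|_s-\gamma_s\|K\|_2\|\sqrt f\|_s\Big|\to0.$$
*The same holds with $\hat U_{K,h}$ in place of $\|\xi_{K,h}\|_s$.*

By (ii), the constant $\gamma_s$ cannot be decreased for any bounded density and any nonzero kernel.

The main step in the proof of Theorem 2 is the following approximation result.

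**Proposition 2.** *Let $s>2$ and let Assumption (K) hold. There exist $\beta_0,C,c>0$ with the following property. For each $\epsilon\in(0,1]$ there is a map $\pi:\mathcal K\to\mathcal K$ with at most $\exp(C\epsilon^{-\beta_0})$ values such that, for all $f\in\mathcal F$ and $h\in\mathcal H_n$,*
$$R\big(\{w_{K-\pi K,h}:K\in\mathcal K\}\big)\le C(nV_h)^{-1/2}\big[\epsilon+V_h+(nV_h)^{-1}\big]^c.$$

### 3.2. Necessity of the smoothness condition

Let $\alpha>0$, $2\le p\le\infty$ and $1\le r\le\infty$. Let $\omega_m(K,\cdot)_p$ be the $\mathbb L_p$-modulus of smoothness of a fixed order $m>\alpha$. Denote by $\mathbb B^\alpha_{p,r}$ the set of kernels supported in $[-1/2,1/2]^d$ such that
$$\|K\|_p+\big\|\big(2^{i\alpha}\omega_m(K,2^{-i})_p\big)_{i\ge0}\big\|_{\ell_r}\le1.$$
For $p=2$ this Besov norm is equivalent to the one defined by the blocks $\Omega_j$; see Triebel (1983).

**Theorem 3.** *Let $s>2$ and $\mathcal K=\mathbb B^\alpha_{p,r}$.*

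(i) *If $\alpha>\alpha_s$, or if $\alpha=\alpha_s$ and $r\le s$, then the conclusions of Theorem 2 and Corollary 1 hold.*

(ii) *In all other cases, let $f$ be the uniform density on $[-1/2,1/2]^d$. If $h\in(0,1]^d$, $V_h\le1/2$ and $nV_h\ge2^d$, then*
$$\sqrt{nV_h}\;\mathbb E\sup_{K\in\mathcal K}\|\xi_{K,h}\|_s\ge cV_h^{1/s}\times\begin{cases}(nV_h)^{(\alpha_s-\alpha)/d},&\alpha<\alpha_s,\\ [\ln(nV_h)]^{1/s-1/r},&\alpha=\alpha_s.\end{cases}\tag{3.3}$$
*Moreover, there are bandwidths $h=h_n\to0$ with $nV_h\to\infty$ such that, for every $u>0$,*
$$\sqrt{nV_h}\;\mathbb E\sup_{K\in\mathcal K}\big[\|\xi_{K,h}\|_s-u\hat U_{K,h}-u(nV_h)^{-1/2}\big]_+\to\infty.\tag{3.4}$$

So on a Besov ball the uniform bound either holds with the constant $\gamma_s$ or fails with every constant. This also tells us when the entropy condition (K3) of GL can be deleted from their assumptions.

**Corollary 2.** *Let $s>2$, and let $L$ be large enough, depending on $d$. Let $\mathcal K$ consist of all $L$-Lipschitz kernels supported in $[-1/2,1/2]^d$ with $\int K=1$. If $s(d-2)\le2d$, then the conclusions of Theorem 2 hold. If $s(d-2)>2d$, then (3.4) holds for the uniform density and a suitable sequence of bandwidths.*

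**Remark 3.** No exponent $\beta>2$ can be allowed in (Kb) for all $s$. Indeed, for $d=1$ the Hölder ball of smoothness $1/\beta$ has entropy exponent $\beta$, and $1/\beta<\alpha_s$ for large $s$. Below the threshold, (3.3) restricts the bandwidths for which a uniform bound can hold. We do not know whether this restriction is sufficient.

### 3.3. Case $s\in[1,2]$. Uniform nonrandom bounds

**Theorem 4.** *Let $1\le s\le2$. Suppose that the kernels in $\mathcal K$ are supported in $[-L,L]^d$, and that $\|\hat K\mathbf 1_{\Omega_j}\|_2\le L2^{-j\alpha}$ for some $\alpha>0$ and all $j\ge0$, $K\in\mathcal K$. Put*
$$v_h=n^{1-2/s}V_h^{2-2/s}+n^{-1/s}.$$
*For $f\in\mathcal F$ and $y\ge1$, with probability at least $1-e^{-y}$, for all $K\in\mathcal K$ and $h\in\mathcal H_n$,*
$$\big|\|\xi_{K,h}\|_s-\mathbb E\|\xi_{K,h}\|_s\big|\le C(nV_h)^{1/s-1}\big[v_h^c+\sqrt{v_hy}+v_hy\big].$$

The expectation is at most $2(nV_h)^{1/s-1}\|K\|_s$, and the factor 2 can be dropped if $s=2$. Hence, for the kernel process with $h\in\mathcal H_n$, Theorem 6 of GL needs no entropy condition in any dimension.

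## 4. Proofs of Proposition 1 and Theorem 1

### 4.1. Preliminaries

**Lemma 1.** *Let $\mathcal G$ be a countable class of measurable functions, and let $z>0$.*

(a) *Suppose that $|g|\le b$ and $n\mathbb Eg^2(X)\le v$ on $\mathcal G$. Then $Y=\sup_{\mathcal G}|\sum_i[g(X_i)-\mathbb Eg(X)]|$ satisfies*
$$\mathbb P\big\{|Y-\mathbb EY|>C\big[\sqrt{(v+b\,\mathbb EY)z}+bz\big]\big\}\le2e^{-z}.$$

(b) *Suppose that $0\le g\le b^2$ on $\mathcal G$. Then $Y=(\sup_{\mathcal G}\sum_ig(X_i))^{1/2}$ satisfies*
$$\mathbb P\big\{|Y-(\mathbb EY^2)^{1/2}|>b\sqrt{2z}\big\}\le2e^{-z}.$$

Part (a) is Talagrand's inequality; see Bousquet (2002) and Klein and Rio (2005). For (b), Boucheron, Lugosi and Massart (2000) show that $T=Y^2/b^2$ satisfies
$$\mathbb P\{T\ge\mathbb ET+t\}\le e^{-t^2/(2\mathbb ET+2t/3)},\qquad\mathbb P\{T\le\mathbb ET-t\}\le e^{-t^2/(2\mathbb ET)}.$$
Take $t=2\sqrt{2z\mathbb ET}+2z$ in the first inequality and $t=\sqrt{2z\mathbb ET}$ in the second.

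**Lemma 2.** *For $s>2$ and independent centered variables $Y_i$ with finite $s$th moments,*
$$\Big|\Big(\mathbb E\Big|\sum_iY_i\Big|^s\Big)^{1/s}-\gamma_s\Big(\sum_i\mathbb EY_i^2\Big)^{1/2}\Big|\le C\Big(\sum_i\mathbb E|Y_i|^s\Big)^{1/s}.$$

This fact is known and follows from the coupling of Sakhanenko (1985). The Appendix gives a short proof by Lindeberg's method.

### 4.2. Proof of Proposition 1

Throughout this proof, statements about $S$ refer to the case $s>2$.

$1^0$. *Concentration.* For a class $\mathcal V$ put $Y_{\mathcal V}=\sup_{\mathcal V}\|\xi_w\|_s$ and $S_{\mathcal V}=\sup_{\mathcal V}S(w)$. By duality and separability, Lemma 1(a) applies to $Y_{\mathcal V}$ with $b=\sup_{\mathcal V}M$ and $v=\sup_{\mathcal V}\sigma^2$. Since $S^2(w)=\|\sum_iw^2(\cdot,X_i)\|_{s/2}$, Lemma 1(b) applies to $S_{\mathcal V}$ with the same $b$.

Integration of the tails gives
$$\big|(\mathbb E\|\xi_w\|_s^s)^{1/s}-\mathbb E\|\xi_w\|_s\big|\le C[A(w)+M(w)],\qquad\big|(\mathbb ES^s(w))^{1/s}-\mathbb ES(w)\big|\le CM(w).\tag{4.1}$$
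It also shows that, for $z\ge1$, one may center at $\mathbb EY$ in Lemma 1(b) at the cost of a constant factor.

$2^0$. *Uniformity.* By symmetrization, $\mathbb EY_{\mathcal D}\le2R(\mathcal D)$. The Khintchine and Minkowski inequalities give
$$S(v)\le\sqrt2\,\mathbb E_\varepsilon\Big\|\sum_i\varepsilon_iv(\cdot,X_i)\Big\|_s,$$
so $\mathbb ES_{\mathcal D}\le\sqrt2R(\mathcal D)$. On $\mathcal D$ the seminorms $\sigma$ and $M$ are at most twice their suprema on $\mathcal W$. Lemma 1 therefore gives $Y_{\mathcal D}+S_{\mathcal D}\le C\Delta$ outside an event of probability $4e^{-y}$.

Next apply Lemma 1 at level $z$ to each value $w_0$ of $\pi$. Outside another event of probability $4e^{-y}$, all the variables $\|\xi_{w_0}\|_s$ and $S(w_0)$ are within $C\Delta$ of their means. Both $\|\xi_w\|_s$ and $S(w)$ are seminorms in $w$. Writing $w=\pi w+(w-\pi w)$, we obtain
$$\big|\|\xi_w\|_s-\mathbb E\|\xi_w\|_s\big|\le C\Delta,\qquad|S(w)-\mathbb ES(w)|\le C\Delta\qquad\forall w\in\mathcal W.\tag{4.2}$$
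This proves (i).

$3^0$. *Identification of the means.* Apply Lemma 2 to $w(t,X_i)-\mathbb Ew(t,X)$ and take the $\mathbb L_s(\tau)$-norm in $t$. Replacing the variance by the second moment costs at most $\gamma_s\sqrt n\|\mathbb Ew(\cdot,X)\|_s\le\gamma_s\sigma(w)$. Hence
$$\big|(\mathbb E\|\xi_w\|_s^s)^{1/s}-U(w)\big|\le C[n^{1/s}M(w)+\sigma(w)].$$

Now let $Z_i$ be independent standard normal variables, independent of the sample. Conditioning on the sample gives $\mathbb E\|\sum_iZ_iw(\cdot,X_i)\|_s^s=\mathbb E\hat U^s(w)$. Lemma 2 for the variables $Z_iw(t,X_i)$ yields
$$\big|(\mathbb E\hat U^s(w))^{1/s}-U(w)\big|\le Cn^{1/s}M(w).$$
These two bounds, together with (4.1) and (4.2), prove (ii). ∎

### 4.3. Proof of Theorem 1

We use chaining, as GL do. Let $\epsilon_k=2^{-k}\epsilon$, and let $\pi_k$ be a nearest-point map onto a minimal $\epsilon_k$-net. Then
$$w-\pi_0w=\sum_{k\ge1}(\pi_kw-\pi_{k-1}w),$$
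with convergence in $M$. The $k$th term takes at most $e^{2\mathcal E(\epsilon_k)}$ values, and $\mathrm d(\pi_kw,\pi_{k-1}w)\le3\epsilon_k$.

Apply Lemma 1(a) to the pairs $(\varepsilon_i,X_i)$, take a union bound, and integrate. For $\pi=\pi_0$ this gives
$$R(\mathcal D)\le Ca\sum_{k\ge1}\epsilon_k\Big[1+\Lambda_A\sqrt{1+\mathcal E(\epsilon_k)}+\Lambda_B\big(1+\mathcal E(\epsilon_k)\big)\Big]\le Ca\epsilon\big[1+\Lambda_A\sqrt z+\Lambda_Bz\big].$$
The last step uses $\sum_k\epsilon_k\mathcal E(\epsilon_k)\le2\int_0^\epsilon\mathcal E$ and the Cauchy–Schwarz inequality. Since $y+\mathcal E(\epsilon)\le z$, Proposition 1(ii) completes the proof. ∎

## 5. Proof of Proposition 2

In the rest of the paper, $V=V_h$, $\lambda=nV\ge1$ and $Y_i=X_i/h$. The density of $Y_i$ is at most $\mathrm f_\infty V$. Let $\zeta_i$ be independent variables, uniform on the unit circle of $\mathbb C$ and independent of the sample.

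### 5.1. Auxiliary results

**Lemma 3.** *Fix $\rho\ge2$. For points $y_1,\dots,y_k\in\mathbb R^d$ put $\mu=\sum_i\zeta_i\delta_{y_i}$ and*
$$\mu^*=\sup_{j\ge0}\Big(2^{-jd}\int_{|\omega|<2^j}|\hat\mu(\omega)|^\rho\,d\omega\Big)^{1/\rho}.$$
*Then $\mathbb E(\mu^*)^p\le C(d,\rho,p)\,k^{p/2}$ for every $p>0$.*

This is a counterpart, for arbitrary point configurations, of the Fourier–Besov regularity of white noise; see Veraar (2011).

**Lemma 4.** *Let $s>2$ and $0<\kappa<1/s$. Suppose that $\|F_j\|_p\le\beta_j2^{jd(1/s-1/p)}$ for all $j\ge0$ and all $p$ with $|1/p-1/s|\le\kappa$. Then*
$$\Big\|\sum_j|F_j|\Big\|_s^s\le C(s,d,\kappa)\sum_j\beta_j^s.$$

This is the standard summation principle behind the sharp embeddings of Besov spaces; compare Jawerth (1977).

**Lemma 5.** *Let $I,I'$ be disjoint index sets of sizes $k,k'\ge1$, let $y_i\in\mathbb R^d$ for $i\in I\cup I'$, and let $u>0$. Suppose that a closed ball of radius $u$ contains at most $rk$ of the points indexed by $I$, and at most $r'k'$ of those indexed by $I'$, where $r,r'\le1$. Put*
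$$G=\sup_B\Big|\sum_{i\in I,\,i'\in I'}\zeta_i\bar\zeta_{i'}\mathbf 1_B(y_i-y_{i'})\Big|,$$
*where $B$ runs over the closed balls of radius at most $u$. Then*
$$(\mathbb EG^2)^{1/2}\le C(d)\sqrt{kk'}\,(rr')^{1/8}.$$

### 5.2. Proof of the proposition

$1^0$. *Reduction to cells.* This step is valid for all $s\ge1$. For $\nu\in\mathbb Z^d$ let
$$I_\nu=\{i:Y_i\in\nu+[0,1)^d\},\qquad k_\nu=|I_\nu|,\qquad\mu_\nu=\sum_{i\in I_\nu}\zeta_i\delta_{Y_i}.$$
All sums over $\nu$ run over nonempty cells.

Given $Y_1$, the number $N$ of other points in its cell is binomial with mean at most $\mathrm f_\infty\lambda$. Hence, for each fixed $p\ge1$,
$$\mathbb E\sum_\nu k_\nu^p=n\,\mathbb E(1+N)^{p-1}\le CV^{-1}\lambda^p.\tag{5.1}$$

Let $\mathcal D$ be a class of kernels supported in $[-L,L]^d$, and put $R=R(\{w_{D,h}:D\in\mathcal D\})$. We may take $\varepsilon_i=\operatorname{sign}\operatorname{Re}\zeta_i$, so that $\mathbb E[\zeta_i\mid\varepsilon_i]=2\varepsilon_i/\pi$. By Jensen's inequality, replacing $\varepsilon_i$ by $\zeta_i$ costs at most a factor $\pi/2$. The supports of the functions $D*\mu_\nu$ have bounded overlap. A change of variables therefore gives
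$$R^s\le C\lambda^{-s}V\;\mathbb E\sup_{D\in\mathcal D}\sum_\nu\|D*\mu_\nu\|_s^s.\tag{5.2}$$

$2^0$. *Case (Kb).* Let $\pi$ be a nearest-point map onto an $\epsilon$-net of $\mathcal K$ in $\mathbb L_\infty$, and let $\mathcal D=\{K-\pi K\}$. The $u$-entropy of $\mathcal D$ is at most $Cu^{-\beta}$.

For fixed $t$ and a fixed sample, the process $D\mapsto D*\mu_\nu(t)$ is sub-Gaussian with respect to $\sqrt{k_\nu}\|\cdot\|_\infty$. By Dudley's bound,
$$\mathbb E_\zeta\sup_{\mathcal D}|D*\mu_\nu(t)|^s\le C\big(\sqrt{k_\nu}\,\epsilon^{1-\beta/2}\big)^s.$$
The left-hand side vanishes for $t$ outside a cube of side $2L+1$. By (5.1) and (5.2), $R\le C\lambda^{-1/2}\epsilon^{1-\beta/2}$, as required.

$3^0$. *Case (Ka): one cell.* The class $\mathcal K$ is bounded in the Sobolev space $W_2^a$ for any $a\in(0,1\wedge\alpha_s)$. Its $\epsilon$-entropy in $\mathbb L_2$ is thus at most $C\epsilon^{-d/a}$ [Birman and Solomyak (1967), Theorem 5.2].

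Let $\pi$ be a nearest-point map onto a minimal $\epsilon$-net in $\mathbb L_2$, and let $\mathcal D=\{K-\pi K\}$. For $D\in\mathcal D$ put $b_j=2^{j\alpha_s}\|\hat D\mathbf 1_{\Omega_j}\|_2$. Then
$$\sum_jb_j^s\le(2L)^s,\qquad b_j\le2^{j\alpha_s}\epsilon.\tag{5.3}$$
Define
$$\kappa=\tfrac14\min\big(\tfrac1s,\tfrac12-\tfrac1s\big),\qquad\theta=s\kappa,\qquad\tfrac1{p_0}=\tfrac1s+2\kappa,\qquad\tfrac1\rho=\tfrac12-\tfrac1{p_0}.$$
Let $\mu_\nu^*$ be as in Lemma 3 with this $\rho$.

Let $F_{j\nu}$ have the Fourier transform $\hat D\hat\mu_\nu\mathbf 1_{\Omega_j}$, so that $D*\mu_\nu=\sum_jF_{j\nu}$ in $\mathbb L_2$. Take $p\in[p_0,\infty]$ and put $1/u=1/2-1/p$, so that $u\le\rho$. The Hausdorff–Young and Hölder inequalities give
$$\|F_{j\nu}\|_p\le\|\hat D\mathbf 1_{\Omega_j}\|_2\,\|\hat\mu_\nu\mathbf 1_{\Omega_j}\|_u\le Cb_j\,\mu_\nu^*\,2^{jd(1/s-1/p)}.\tag{5.4}$$
This holds for any kernel and any finite measure. Lemma 4 then gives
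$$\|D*\mu_\nu\|_s\le C\mu^*_\nu\|D\|_{(s)},\qquad\|K\|_s\le C\|K\|_{(s)},\tag{5.5}$$
where the second inequality corresponds to the measure $\delta_0$.

The bound (5.5) does not tend to zero with $\epsilon$, so we refine it. Define $a_{j\nu}$ by
$$\|F_{j\nu}\|_\infty=a_{j\nu}\,b_j2^{jd/s}=a_{j\nu}\,2^{jd/2}\|\hat D\mathbf 1_{\Omega_j}\|_2,$$
with $a_{j\nu}=0$ if $b_j=0$. By (5.4), $a_{j\nu}\le C\mu_\nu^*$.

If $1/p\le1/s+\kappa$, then $1-p_0/p\ge\kappa$. Therefore
$$\|F_{j\nu}\|_p\le\|F_{j\nu}\|_{p_0}^{p_0/p}\|F_{j\nu}\|_\infty^{1-p_0/p}\le Cb_j(\mu_\nu^*)^{1-\kappa}a_{j\nu}^\kappa\,2^{jd(1/s-1/p)}.$$
Put $W=\sum_\nu(\mu_\nu^*)^s$ and $c_\nu=(\mu_\nu^*)^{s-1}$. Lemma 4 and Hölder's inequality in $\nu$ give
$$\sum_\nu\|D*\mu_\nu\|_s^s\le C\sum_jb_j^s\sum_\nu(\mu_\nu^*)^{s-\theta}a_{j\nu}^\theta\le C\sum_jb_j^s\,W^{1-\theta}\Big(\sum_\nu c_\nu a_{j\nu}\Big)^\theta.\tag{5.6}$$

$4^0$. *Almost orthogonality of different cells.* We use duality as in the Halász–Montgomery method for large values of Dirichlet polynomials [Montgomery (1971)].

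Fix an integer $J\ge0$, and let $j\ge J$. The function $F_{j\nu}$ is continuous and vanishes at infinity. Hence $\|F_{j\nu}\|_\infty=e_\nu F_{j\nu}(t_\nu)$ for some point $t_\nu$ and some $e_\nu$ with $|e_\nu|=1$. With
$$H(\omega)=\sum_\nu c_\nu e_\nu e^{2\pi i\omega\cdot t_\nu}\hat\mu_\nu(\omega)$$
we have $\sum_\nu c_\nu\|F_{j\nu}\|_\infty=\int_{\Omega_j}\hat DH$.

Let $\psi$ be a smooth radial probability density supported in $\{|x|\le1/8\}$, and let $\varphi=\psi*\psi$. Then $\hat\varphi\ge0$ everywhere, and $\hat\varphi\ge1/2$ on the unit ball. By the Cauchy–Schwarz inequality,
$$\Big(\sum_\nu c_\nu a_{j\nu}\Big)^2\le2\cdot2^{-jd}\int\hat\varphi(2^{-j}\omega)\,|H(\omega)|^2\,d\omega.\tag{5.7}$$

Expand the square. Since $\hat\varphi$ decreases rapidly, the diagonal term with index $\nu$ is at most
$$Cc_\nu^2\sum_{l\ge0}2^{-l(d+1)}2^{-jd}\int_{|\omega|<2^{j+l}}|\hat\mu_\nu|^2\le C(\mu_\nu^*)^{2s}.$$
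By Fourier inversion, the modulus of the term with indices $\nu\ne\nu'$ equals
$$2c_\nu c_{\nu'}\Big|\sum_{i\in I_\nu,\,i'\in I_{\nu'}}\zeta_i\bar\zeta_{i'}\,\varphi\big(2^j(t_\nu-t_{\nu'}-Y_i+Y_{i'})\big)\Big|.$$
Write $\varphi(x)=\varphi_0(|x|)$. Then
$$\varphi(2^jx)=-\int_0^1\varphi_0'(u)\,\mathbf 1\{|x|\le2^{-j}u\}\,du.$$
The off-diagonal term is therefore at most $Cc_\nu c_{\nu'}G_{\nu\nu'}$. Here $G_{\nu\nu'}$ is the variable of Lemma 5 for the sets $I_\nu,I_{\nu'}$ and the radius $2^{-J}$.

Thus the left-hand side of (5.7) is at most $CT$, where
$$T=\sum_\nu(\mu_\nu^*)^{2s}+\sum_{\nu\ne\nu'}c_\nu c_{\nu'}G_{\nu\nu'}.$$
The variable $T$ depends neither on $D$ nor on $j$. For $j<J$ we use only $\sum_\nu c_\nu a_{j\nu}\le CW$. From (5.3) and (5.6),
$$\sup_{D\in\mathcal D}\sum_\nu\|D*\mu_\nu\|_s^s\le C(2^{J\alpha_s}\epsilon)^sW+CW^{1-\theta}T^{\theta/2}.\tag{5.8}$$

$5^0$. *Expectations.* By Lemma 3 and (5.1), $\mathbb EW\le CV^{-1}\lambda^{s/2}$.

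Let $m_\nu$ be the largest number of points $Y_i$, $i\in I_\nu$, in a closed ball of radius $2^{-J}$. Put $r_\nu=m_\nu/k_\nu$ and $\eta=\min(1/8,s-2)$. Hölder's inequality with Lemmas 3 and 5 gives
$$\mathbb E_\zeta\,c_\nu c_{\nu'}G_{\nu\nu'}\le C(k_\nu k_{\nu'})^{s/2}(r_\nu r_{\nu'})^\eta.$$
Consequently,
$$\mathbb E_\zeta T^{1/2}\le(\mathbb E_\zeta T)^{1/2}\le C\Big(\sum_\nu k_\nu^s\Big)^{1/2}+C\sum_\nu k_\nu^{s/2-\eta}m_\nu^\eta.\tag{5.9}$$
By (5.1), the first term has expectation at most $CV^{-1/2}\lambda^{s/2}$.

For the second term, note that $m_\nu^2$ is at most the number of pairs $(i,i')$ with $i\in I_\nu$ and $|Y_i-Y_{i'}|\le2^{1-J}$. Hence
$$\mathbb E\sum_\nu m_\nu^2\le n+Cn^2V2^{-Jd}\le CV^{-1}\lambda^2\big(\lambda^{-1}+2^{-Jd}\big).$$
The number $p=(s-2\eta)/(2-\eta)$ is at least one. By Hölder's inequality and (5.1),
$$\mathbb E\sum_\nu k_\nu^{s/2-\eta}m_\nu^\eta\le\Big(\mathbb E\sum_\nu k_\nu^p\Big)^{1-\eta/2}\Big(\mathbb E\sum_\nu m_\nu^2\Big)^{\eta/2}\le CV^{-1}\lambda^{s/2}\big(\lambda^{-1}+2^{-Jd}\big)^{\eta/2}.$$

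Finally, $\mathbb EW^{1-\theta}T^{\theta/2}\le(\mathbb EW)^{1-\theta}(\mathbb ET^{1/2})^\theta$. Combining this with (5.2), (5.8) and (5.9), we get
$$R^s\le C\lambda^{-s/2}\Big\{(2^{J\alpha_s}\epsilon)^s+\big[V^{1/2}+(\lambda^{-1}+2^{-Jd})^{\eta/2}\big]^\theta\Big\}.$$
Take the smallest $J\ge0$ with $2^{J\alpha_s}\ge\epsilon^{-1/2}$. Then $2^{J\alpha_s}\epsilon\le C\epsilon^{1/2}$. Also $2^{-Jd}\le\epsilon$, because $\alpha_s<d/2$. The proposition follows. ∎

## 6. Proofs of Theorem 2 and Corollary 1

**Lemma 6.** *If $\mathcal K$ satisfies Assumption (K), then so do the following two classes, with a larger $L$:*
$$\mathcal K'=\{K_u:K\in\mathcal K,\ u\in[1/2,1]^d\},$$
$$\mathcal K''=\{K_u*Q_v:K,Q\in\mathcal K,\ u,v\in(0,1]^d,\ u\vee v=(1,\dots,1)\}.$$

### 6.1. Proof of Theorem 2

$1^0$. *Reductions.* We have $K_h*Q_{\mathfrak h}=F_{h\vee\mathfrak h}$ for some $F\in\mathcal K''$. So the assertion on convolutions follows from the first assertion.

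For $h\in\mathcal H_n$ choose $h^0=(2^{-j_1},\dots,2^{-j_d})$ with integers $j_i\ge0$ and $h\le h^0<2h$. Then $h^0\in\mathcal H_n$, $K_h=(K_{h/h^0})_{h^0}$ and $\delta_{h^0}(y)\le C\delta_h(y)$. After replacing $\mathcal K$ by $\mathcal K'$, we may thus consider only dyadic $h$.

$2^0$. *Bounds on $M$ and $A$.* Under (Kb) the kernels are uniformly bounded, and under (Ka) we have (5.5). In both cases $\|K\|_p\le C$ for $1\le p\le s$. For $w=w_{K,h}$ this gives
$$n^{1/s}M(w)\le C\lambda^{1/s-1},\qquad M(w)\le C\lambda^{-1/2}n^{-1/s}.$$
By Young's inequality,
$$U^2(w)\le Cn^{-1}\|K_h\|_2^2\|f\|_{s/2}\le C\lambda^{-1},\qquad\sigma^2(w)\le n^{-1}\mathrm f_\infty\|K_h\|_{2s/(s+2)}^2\le C\lambda^{-1}V^{2/s}.$$
With (2.1) we obtain
$$R(w)\le C\lambda^{-1/2},\qquad A(w)\le C\lambda^{-1/2}\big(V^{1/s}+n^{-1/(2s)}\big).\tag{6.1}$$

$3^0$. *Application of Propositions 1 and 2.* For dyadic $h$ put
$$y_h=y+\ln8+\sum_{i=1}^d\ln\big[2(1+j_i)^2\big].\tag{6.2}$$
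Then $\sum_h8e^{-y_h}\le e^{-y}$.

Take $\pi$ from Proposition 2 with $\epsilon=V^{1/(2s\beta_0)}$. Apply Proposition 1 with $y_h$ in place of $y$; we may take $z=y+CV^{-1/(2s)}$. Since $n^{-1}\le V$,
$$\sqrt z\big(V^{1/s}+n^{-1/(2s)}\big)+zn^{-1/s}\le\sqrt y\big(V^{1/s}+n^{-1/(2s)}\big)+yn^{-1/s}+CV^{1/(4s)}.$$
For small enough $c$ it follows that $\Delta+n^{1/s}M(w)\le C\lambda^{-1/2}\delta_h(y)$. A union bound over dyadic $h$ proves (3.1).

For $y\ge1$ and $u\ge0$ we have $\delta_h(y+u)\le\delta_h(y)+2u$. Hence the supremum in (3.1) exceeds $2Cu$ with probability at most $e^{-y-u}$. Integration in $u$ gives (3.2). ∎

### 6.2. Proof of Corollary 1

For (i), take $y=(\ell+1)\ln n$ in (3.2) and note that $\sup_{H_n}\delta_h(y)\to0$.

For (ii), we have $\delta_h(y)\le y\delta_h(1)$. Hence (3.1) gives
$$\mathbb E\sup_{K\in\mathcal K,\,h\in H_n}\sqrt{nV_h}\,\Upsilon_{K,h}\le C\sup_{H_n}\delta_h(1)\to0.$$
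Moreover, $nV_hU_{K,h}^2=\gamma_s^2\|(K^2)_h*f\|_{s/2}$, and
$$\big\|(K^2)_h*f-\|K\|_2^2f\big\|_{s/2}\le\|K\|_2^2\sup_{|x|\le L|h|}\|f(\cdot-x)-f\|_{s/2}.$$
The right-hand side tends to zero uniformly in $K$ and $h$. ∎

## 7. Proofs of Theorem 3 and Corollary 2

### 7.1. Proof of Theorem 3

The differences of a kernel $K\in\mathcal K$ have supports of bounded measure, so $\omega_m(K,\cdot)_2\le C\omega_m(K,\cdot)_p$. Thus $\mathcal K$ is bounded in $B^\alpha_{2,r}$. Under the conditions of (i) this implies (Ka). It remains to prove (ii).

$1^0$. *A finite family of kernels.* Fix a smooth $\psi\ge0$ supported in $(0,1)^d$, with $\psi\ge1$ on $[1/4,3/4]^d$. Let $J=\lfloor d^{-1}\log_2\lambda\rfloor\ge1$. For $1\le j\le J$ and $k\in\{0,\dots,2^{j-1}-1\}^d$ put $\psi_{jk}(x)=\psi(2^jx-k)$.

Take numbers $b_j\ge0$ with $\|b\|_{\ell_r}\le1$. For signs $\eta=(\eta_{jk})$ define
$$K^\eta=c_0\sum_{j=1}^Jb_j2^{-j\alpha}\sum_k\eta_{jk}\psi_{jk}.$$
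These kernels are supported in $[0,1/2]^d$. For fixed $j$ the functions $\psi_{jk}$ have disjoint supports. Hence $\|K^\eta\|_\infty\le Cc_0$ and
$$2^{i\alpha}\omega_m(K^\eta,2^{-i})_p\le Cc_0\sum_jb_j2^{(i-j)\alpha}\min\big(1,2^{m(j-i)}\big).$$
The right-hand side is the convolution of $b$ with a summable sequence. So all $K^\eta$ belong to $\mathcal K$ if $c_0$ is small enough.

$2^0$. *Duality.* Take numbers $a_j\ge0$ with $\|a\|_{\ell_{s'}}\le1$. The cubes $E_j=2^{-j}[1/4,1/2)^d$ are disjoint. Hence
$$g=\sum_{j=1}^Ja_j2^{jd/s'}\mathbf 1_{E_j}$$
satisfies $\|g\|_{s'}\le1$. Put $G_{jk}(y)=\int g(t)\psi_{jk}(t-y)\,dt$. After rescaling, testing against $g$ and choosing the signs, we get
$$\max_\eta\|\xi_{K^\eta,h}\|_s\ge c_0\lambda^{-1}V^{1/s}\sum_{j=1}^Jb_j2^{-j\alpha}\sum_k\Big|\sum_{i=1}^n\big[G_{jk}(Y_i)-\mathbb EG_{jk}(Y_1)\big]\Big|.\tag{7.1}$$

$3^0$. *A lower bound for each term.* The density of $Y_i$ equals $V$ on $[-1/2,1/2]^d$. The function $G_{jk}$ vanishes outside this cube. Since $g$ and $\psi$ are nonnegative,
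$$G_{jk}\ge4^{-d}a_j2^{-jd/s}\quad\text{on}\quad B_{jk}=-2^{-j}\big(k+[0,1/4]^d\big).$$

Let $(Y_i')$ be an independent copy of $(Y_i)$. Let $N$ count the indices $i$ with $Y_i\in B_{jk}$ and $Y_i'\notin[-1/2,1/2]^d$. This variable is binomial, and
$$\mathbb EN=4^{-d}(1-V)\lambda2^{-jd}\ge4^{-d}/2.$$
Therefore $\mathbb E\sqrt N\ge(\mathbb EN)^{3/2}(\mathbb EN^2)^{-1/2}\ge c\sqrt{\mathbb EN}$. Symmetrization and Khintchine's inequality give
$$\mathbb E\Big|\sum_i\big[G_{jk}(Y_i)-\mathbb EG_{jk}(Y_1)\big]\Big|\ge c\,\mathbb E\Big(\sum_i\big[G_{jk}(Y_i)-G_{jk}(Y_i')\big]^2\Big)^{1/2}\ge c\,a_j2^{-jd/s}\sqrt{\lambda2^{-jd}}.$$

There are $2^{(j-1)d}$ values of $k$, so (7.1) yields
$$\sqrt\lambda\;\mathbb E\max_\eta\|\xi_{K^\eta,h}\|_s\ge cV^{1/s}\sum_{j=1}^Ja_jb_j2^{j(\alpha_s-\alpha)}.$$
If $\alpha<\alpha_s$, take $a_J=b_J=1$ and let the other terms be zero. If $\alpha=\alpha_s$, take $a_j=J^{-1/s'}$ and $b_j=J^{-1/r}$. This proves (3.3).

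$4^0$. *Proof of (3.4).* Let $K^1$ be the indicator of $[-1/2,1/2]^d$. Since $|K^\eta|\le CK^1$, we have
$$\mathbb E\max_\eta\hat U_{K^\eta,h}\le C\,\mathbb ES(w_{K^1,h})\le CR(w_{K^1,h})\le C\lambda^{-1/2},$$
as in (6.1). Now take $h$ with equal coordinates and $V=1/\ln\ln n$. Then the right-hand side of (3.3) tends to infinity, and (3.4) follows. ∎

### 7.2. Proof of Corollary 2

The inequality $s(d-2)\le2d$ means that $\alpha_s\le1$. The class $\mathcal K$ is bounded in $W_2^1=B^1_{2,2}$. Since $2<s$, it satisfies (Ka) whenever $\alpha_s\le1$, including the case of equality.

Let $\alpha_s>1$. Use the kernels $K^\eta$ with $\alpha=1$ and the single level $j=J$. Their Lipschitz constants are bounded by a number depending only on $d$. Fix a smooth kernel $K^0$ supported in $[-1/2,1/2]^d$ with $\int K^0=1$. The kernels
$$K^\eta+\Big(1-\int K^\eta\Big)K^0$$
are uniformly bounded and belong to $\mathcal K$ for large $L$. By (6.1), the added term changes $\mathbb E\max_\eta\|\xi_{K^\eta,h}\|_s$ by at most $C\lambda^{-1/2}$. Step $4^0$ above then applies. ∎

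## 8. Proof of Theorem 4

The assumption on $\mathcal K$ is preserved under dilations by $u\in[1/2,1]^d$, with a larger $L$. So we may again take $h$ dyadic. Write $v=v_h$. Since $n^{-1}\le V$, we have $v\le2V^{1/2}$.

For $w=w_{K,h}$ and $s\le2$,
$$R(w)\le n^{1/s}M(w)\le C\lambda^{1/s-1}.$$
Since $s'\ge2$, the Hölder and Young inequalities give $\sigma^2(w)\le n^{-1}\mathrm f_\infty\|K\|_1^2$. Hence
$$A(w)\le C\lambda^{1/s-1}\sqrt v,\qquad M(w)\le C\lambda^{1/s-1}v.$$

As in Section 5, choose an $\epsilon$-net of $\mathcal K$ in $\mathbb L_2$ with at most $\exp(C\epsilon^{-\beta_0})$ elements. Let $\pi$ be a nearest-point map and $D=K-\pi K$. Fix $p>2$ with $d(1/2-1/p)\le\alpha/4$. We have
$$\|\hat D\mathbf 1_{\Omega_j}\|_2\le\min(\epsilon,2L2^{-j\alpha})\le C\epsilon^{1/2}2^{-j\alpha/2},$$
so $\|D\|_{(p)}\le C\epsilon^{1/2}$. Inequality (5.5), with $p$ in place of $s$, gives
$$\|D*\mu_\nu\|_s\le C\|D*\mu_\nu\|_p\le C\epsilon^{1/2}\mu_\nu^*.$$
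Since $\sum_\nu k_\nu^{s/2}\le n$, Lemma 3 and (5.2) yield $R\le C\epsilon^{1/2}\lambda^{1/s-1}$.

Apply Proposition 1(i) with $\epsilon=1\wedge v^{1/(2\beta_0)}$, with $y_h$ from (6.2), and with $z=y+Cv^{-1/2}$. A union bound over dyadic $h$ completes the proof. ∎

## Appendix

**Proof of Lemma 2.** We may assume that $\sum_i\mathbb EY_i^2=1$. Put $\ell^s=\sum_i\mathbb E|Y_i|^s$. If $\ell\ge1$, the claim follows from the Rosenthal inequality.

Let $\ell<1$ and $p=s\wedge3$. The remainder in the second-order Taylor expansion of $|x+u|^s$ at $u=0$ is at most $C(|x|^{s-p}|u|^p+|u|^s)$. Replace the $Y_i$ one at a time by independent centered normal variables with the same variances. By the Rosenthal inequality, all intermediate sums have $s$th moments at most $C$. Hence
$$\Big|\mathbb E\Big|\sum_iY_i\Big|^s-\gamma_s^s\Big|\le C\sum_i\big(\mathbb E|Y_i|^p+\mathbb E|Y_i|^s\big)\le C\big(\ell^{s(p-2)/(s-2)}+\ell^s\big)\le C\ell,$$
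where the second step is Hölder's inequality. Finally, $|x-\gamma_s|\le|x^s-\gamma_s^s|$ for $x\ge0$, because $\gamma_s\ge1$. ∎

**Proof of Lemma 3.** The maps $T_\omega\zeta=(\zeta_le^{-2\pi i\omega\cdot y_l})_{l\le k}$ form a measure-preserving action of $\mathbb R^d$ on the $k$-dimensional torus. With $\Phi(\zeta)=|\sum_l\zeta_l|^\rho$ we have $|\hat\mu(\omega)|^\rho=\Phi(T_\omega\zeta)$.

We use the dominated ergodic theorem of Wiener (1939). For $u>1$, it bounds the $\mathbb L_u$-norm of the supremum of the averages of $\Phi\circ T_\omega$ over centered balls by $C(d,u)\|\Phi\|_u$. For $p>\rho$, take $u=p/\rho$ and apply Khintchine's inequality:
$$\mathbb E(\mu^*)^p\le C\,\mathbb E\Big|\sum_l\zeta_l\Big|^p\le Ck^{p/2}.$$
Smaller values of $p$ follow by Jensen's inequality. ∎

**Proof of Lemma 4.** Let $l=\lceil s\rceil$. Since $s/l\le1$,
$$\int\Big(\sum_j|F_j|\Big)^s\le\sum_{j_1,\dots,j_l}\int\prod_{i=1}^l|F_{j_i}|^{s/l}.$$
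Apply Hölder's inequality to each product. Use $1/p=1/s-\kappa$ for a factor with the smallest index, $1/p=1/s+\kappa$ for another factor with the largest index, and $p=s$ for the rest. With $g=\max_ij_i-\min_ij_i$, the integral is at most
$$2^{-gd\kappa s/l}\prod_i\beta_{j_i}^{s/l}\le2^{-gd\kappa s/l}\sum_i\beta_{j_i}^s.$$
When $g$ and one index are fixed, there are at most $(2g+1)^l$ tuples. Summation over $g$ proves the lemma. ∎

**Proof of Lemma 5.** Khintchine's inequality, applied twice, gives for $p\ge2$
$$\Big(\mathbb E\Big|\sum a_{ii'}\zeta_i\bar\zeta_{i'}\Big|^p\Big)^{1/p}\le Cp\Big(\sum a_{ii'}^2\Big)^{1/2}.$$
Let $\mathbb Q$ be the empirical measure of the $kk'$ differences $y_i-y_{i'}$. The process defining $G$ thus has increments with $\psi_1$-norm at most $C\sqrt{kk'}\,\|\mathbf 1_B-\mathbf 1_{B'}\|_{\mathbb L_2(\mathbb Q)}$.

Fixing either $i$ or $i'$ shows that $\mathbb Q(B)\le r\wedge r'$. Hence $\|\mathbf 1_B\|_{\mathbb L_2(\mathbb Q)}\le x_0:=(rr')^{1/4}$. Some ball contains none of the differences, and the process vanishes there.

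Balls form a Vapnik–Chervonenkis class, so their $x$-covering numbers in $\mathbb L_2(\mathbb Q)$ are at most $(C/x)^C$. Chaining in the $\psi_1$-norm gives
$$(\mathbb EG^2)^{1/2}\le C\sqrt{kk'}\int_0^{2x_0}\ln(C/x)\,dx\le C\sqrt{kk'}\,x_0^{1/2}.$$
The covering and chaining bounds are Theorem 2.6.4 and Corollary 2.2.5 of van der Vaart and Wellner (1996). The argument follows Nolan and Pollard (1987). ∎

**Proof of Lemma 6.** All supports lie in $[-2L,2L]^d$. For $F=K_u*Q_v\in\mathcal K''$, split the coordinates into two groups so that $u=(\mathbf 1,u'')$ and $v=(v',\mathbf 1)$. There are at most $2^d$ such splittings.

Suppose that (Kb) holds. We have
$$F(t)=\int_{[-L,L]^d}K(t'-v'x',x'')\,Q(x',t''-u''x'')\,dx.$$
So $F(t)$ is uniformly $\alpha$-Hölder in $(t,u,v)$ and Lipschitz in $(K,Q)$ for the supremum norm. The same is true of $K_u(t)$ for $u\in[1/2,1]^d$. Both classes therefore have $\delta$-entropy at most $C\delta^{-\beta}+C\ln(e/\delta)\le C\delta^{-\beta}$.

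Suppose that (Ka) holds, and put $T_K(x)=\|\hat K\mathbf 1_{\{|\omega|\ge x\}}\|_2$ for $x\ge0$. Since $\alpha_s>0$, the discrete Hardy inequality shows that $\|K\|_{(s)}$ is equivalent to
$$\|K\|_2+\big\|\big(2^{j\alpha_s}T_K(2^j)\big)_{j\ge0}\big\|_{\ell_s}.$$
For $\mathcal K'$ it is enough to note that $T_{K_u}(x)\le2^{d/2}T_K(x/2)$.

For $\mathcal K''$ we have $\hat F(\omega)=\hat K(\omega',u''\omega'')\,\hat Q(v'\omega',\omega'')$. The Cauchy–Schwarz inequality and Plancherel's identity in the second group of coordinates give
$$\sup_{\omega''}|\hat K(\omega',\omega'')|^2\le(2L)^d\int|\hat K(\omega',\omega'')|^2\,d\omega''.$$
The same holds for $Q$ with the groups exchanged. If $|\omega|\ge x$, then $|\omega'|\ge x/2$ or $|\omega''|\ge x/2$. Hence
$$T_F(x)\le C\big[T_K(x/2)\|Q\|_2+\|K\|_2T_Q(x/2)\big],$$
and $\|F\|_{(s)}\le C$. ∎
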